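\documentclass[12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[matrix,arrow]{xy}

\newcommand{\p}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}^b}
\newcommand{\Deq}{\mathcal{D}^b_{\iota}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tS}{\widetilde{S}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\GO}{GO}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
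\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title{The derived category of a non-rational Fano fourfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Fano fourfold of Ottem and Rennemo, a double cover of a quintic symmetroid with $2$-torsion in its third integral cohomology group. We prove their conjecture that its derived category decomposes into four exceptional objects and the derived category of a surface of general type, and we find the exceptional objects explicitly. It follows that a Fano fourfold of Picard rank one can be categorically representable in codimension two without being stably rational.
\end{abstract}

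\maketitle

\section{Introduction}

This paper is about the bounded derived category of coherent sheaves on a complex Fano fourfold which is known not to be stably rational. We show that this category is built from a surface and four points, so that it looks like the derived category of a rational fourfold.

The torsion subgroup of $H^3(M,\ZZ)$ is a stable birational invariant of a smooth projective variety $M$. M.\,Artin and D.\,Mumford~\cite{AM} found that it is non-zero for a resolution of the double solid attached to a web of quadrics in $\p^3$. The same web defines an Enriques surface, and C.\,Ingalls and A.\,Kuznetsov~\cite{IK} related the derived categories of these two varieties. Later S.\,Hosono and H.\,Takagi~\cite{HT} considered linear systems spanned by five quadrics in $\p^4$. Here the two analogous constructions give Calabi--Yau threefolds, and they proved that these threefolds are derived equivalent.

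With one more quadric one gets the first known Fano manifold with torsion in $H^3$, which was discovered by J.\,C.\,Ottem and J.\,V.\,Rennemo~\cite{OR}. To state our result about it we fix some notation.

\begin{notation}\label{notation_main}
Let $V$ be a $5$-dimensional complex vector space and let $L\subset S^2V^{\vee}$ be a general $6$-dimensional space of symmetric bilinear forms. The degenerate forms make up a quintic hypersurface $Y\subset\p(L)=\p^5$. Its singular locus is the smooth surface $\Sigma$ of forms of rank $3$, and $\p(L)$ contains no forms of smaller rank. A quadric of rank $4$ in $\p(V)$ carries two families of planes. The choice of a family defines a double cover
\[
\rho\colon X\to Y,
\]
branched exactly over $\Sigma$. We write $\iota$ for its involution, and $H$ for the hyperplane class of $\p(L)$ and for its pullbacks. Next, set
\[
\tS=\{(x,y)\in\p(V)\times\p(V)\ |\ q(x,y)=0\text{ for all }q\in L\}.
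\]
The involution $\tau(x,y)=(y,x)$ acts freely on $\tS$, because six general quadrics in $\p^4$ have no common point. We denote the quotient map by $\nu\colon\tS\to S$.
\end{notation}

The variety $S$ is a smooth surface of general type with $K_S^2=35$, $p_g(S)=9$ and $\pi_1(S)=\ZZ/2$, see Lemma~\ref{lemma_surface}. The main properties of $X$ are the following.

\begin{theorem}[{\cite[Section 2 and Theorem 4.1]{OR}}]\label{thm_OR}
The variety $X$ is a smooth Fano fourfold of Picard rank one with $-K_X=H$ and $H^3(X,\ZZ)\cong\ZZ/2$. In particular, $X$ is not stably rational.
\end{theorem}

In~\cite{Ren} Rennemo constructed the homological projective dual of the symmetric square of a projective space as a category of matrix factorizations. When $\dim V$ is odd, this category is expected to describe a double cover of the determinantal hypersurface. On this basis Ottem and Rennemo conjectured in~\cite[Section 4]{OR} that $\D(X)$ has a semiorthogonal decomposition consisting of $\D(S)$ and four exceptional objects.

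We prove this conjecture. The exceptional objects come from a natural vector bundle $\E$ of rank $4$ on $X$, whose fibre over a form $q$ of rank $4$ is $(V/\ker q)^{\vee}$. It carries a non-degenerate quadratic form with values in $\OO_X(-H)$, and on $X$ its second exterior power splits as $\Lambda^2\E=\E_+\oplus\E_-$, see Section~\ref{sect_construction}. Our main result is the following.

\begin{theorem}\label{Result}
The vector bundles $\E_+$, $\E_-$, $\E$, $\OO_X$, of ranks $3$, $3$, $4$, $1$, form a strong exceptional collection on $X$. There is a fully faithful exact functor $\Phi\colon\D(S)\to\D(X)$ and a semiorthogonal decomposition
\[
\D(X)=\big\langle\,\E_+,\ \E_-,\ \E,\ \OO_X,\ \Phi(\D(S))\,\big\rangle .
\]
\end{theorem}

The component $\D(S)$ can be moved to any other place in this decomposition by mutations. The theorem has a consequence for the following notion, which was proposed as a categorical counterpart of rationality.

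\begin{defin}[{\cite{BB}}]\label{def_representable}
A smooth projective variety of dimension $n$ is \emph{categorically representable in codimension $2$} if its derived category has a semiorthogonal decomposition whose components are admissible subcategories of derived categories of smooth projective varieties of dimension at most $n-2$.
\end{defin}

\begin{corollary}\label{cor_representable}
There exists a smooth Fano fourfold of Picard rank one which is categorically representable in codimension $2$ and is not stably rational.
\end{corollary}

The recent preprint~\cite{SI} gives a fourfold which has a full exceptional collection and is not stably rational, together with a weak Fano fourfold birational to it. We do not know an earlier example as in Corollary~\ref{cor_representable}.

Our proof does not use homological projective duality. It rests on the fact that the quotient $Y=X/\iota$ is rational. Namely, $Y$ has a crepant resolution $\tY$ which is the blow up of $\p(V)$ in a surface isomorphic to $\tS$. If $\tX$ is the blow up of $X$ in the fixed locus of $\iota$, we have a commutative diagram
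\begin{equation}\label{eq_diagram}
\vcenter{\xymatrix{
\tX\ar[d]_{p}\ar[r]^{r}_{2:1} & \tY\ar[d]\ar[r]^{\pi} & \p(V)\\
X\ar[r]^{\rho}_{2:1} & Y &
}}
\end{equation}
By the McKay correspondence, the $\iota$-equivariant derived category $\Deq(X)$ therefore consists of $\D(\tS)$ and five exceptional objects. One recovers $\D(X)$ from $\Deq(X)$ by taking objects equivariant for the twist by the sign character. So the main step is to understand this twist. We write $F^{\chi}$ for the twist of an equivariant object $F$ by the sign character $\chi$.

\begin{proposition}\label{prop_equivariant}
There is a fully faithful exact functor $\Theta\colon\D(\tS)\to\Deq(X)$ and a semiorthogonal decomposition
\[
\Deq(X)=\big\langle\,\Lambda^2\E,\ \E,\ \OO_X,\ \E^{\chi},\ \OO_X^{\chi},\ \Theta(\D(\tS))\,\big\rangle
\]
in which the first five objects are exceptional. Moreover, the exact functors $P\mapsto\Theta(\tau^*P)$ and $P\mapsto\Theta(P)^{\chi}$ are isomorphic.
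\end{proposition}

\begin{remark}
The reconstruction of a category from its equivariant category by means of the dual group is due to A.\,Elagin~\cite{El}. A.\,Kuznetsov and A.\,Perry~\cite{KP} applied it to cyclic covers branched along divisors, whereas our cover is branched in codimension two. Rearranging the exceptional collection of a blow up by mutations is a method familiar from~\cite{Kuz}.
\end{remark}

Here is the plan of the paper. In Section~\ref{sect_construction} we define the bundle $\E$ and compute the images of its exterior powers under the McKay correspondence. In Section~\ref{sect_surface} we describe $\tY$ as a blow up and collect the properties of $\tS$ that we need. In Section~\ref{sect_collection} we construct the exceptional collections. In Section~\ref{sect_sign} we identify the action of the sign character and prove Proposition~\ref{prop_equivariant}. Section~\ref{sect_proof} contains the proofs of Theorem~\ref{Result} and Corollary~\ref{cor_representable}, and Section~\ref{sect_discussion} lists some questions which remain open.

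\section{Ottem and Rennemo construction}\label{sect_construction}

\subsection{Construction of $\E$}
Fix a non-degenerate symmetric form $\omega$ on $\CC^4$. Let $\GO_4$ be the group of linear maps $g$ such that $g^*\omega=\mu(g)\,\omega$ for a scalar $\mu(g)\neq0$. One has $\det g=\pm\mu(g)^2$, and the sign is positive exactly on the identity component $\GO_4^{\circ}$. The group $\GO_4$ acts on
\[
\widehat{X}=\{f\in\Hom(V,\CC^4)\ |\ 0\ne f^*\omega\in L\}.
\]
By~\cite[Section 2.2]{OR} the subgroup $\GO_4^{\circ}$ acts freely with quotient $X$, the map $\rho$ is induced by $f\mapsto f^*\omega$, and the second component of $\GO_4$ induces the involution $\iota$.

Thus every representation of $\GO_4$ gives an $\iota$-equivariant vector bundle on $X$. The character $\mu$ gives $\OO_X(H)$ with the linearization pulled back from $Y$, and we always use this linearization. The character $\det\cdot\,\mu^{-2}$ gives $\OO_X^{\chi}$. The standard representation gives a bundle $\U$ of rank $4$ with a non-degenerate form $S^2\U\to\OO_X(H)$ and an equivariant morphism
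\[
\ev\colon V\otimes\OO_X\to\U .
\]
The pullback of this form under $\ev$ is the tautological form $q$ on $V\otimes\OO_X$. We put $\E=\U^{\vee}$.

The representation $\Lambda^2\CC^4$ of $\GO_4^{\circ}$ is the sum of the spaces of self-dual and anti-self-dual bivectors, and the second component of $\GO_4$ exchanges them. So after forgetting the linearization we have
\[
\Lambda^2\E=\E_+\oplus\E_-,\qquad \iota^*\E_{\pm}\cong\E_{\mp},
\]
where $\E_{\pm}$ are bundles of rank $3$.

\begin{lemma}\label{lemma_star}
For $0\leqslant a\leqslant4$ there is an equivariant isomorphism
\[
(\Lambda^a\E)^{\chi}\cong(\Lambda^{4-a}\E)\big((2-a)H\big).
\]
\end{lemma}
\begin{proof}
We have $\U\cong\E(H)$ and $\det\E\cong\OO_X(-2H)^{\chi}$. Substitute this into the isomorphism $\Lambda^a\E\cong\Lambda^{4-a}\U\otimes\det\E$.
\end{proof}

\subsection{McKay correspondence}
We define the upper row of~\eqref{eq_diagram} by
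\begin{align*}
\tX&=\{(\xi,x)\in X\times\p(V)\ |\ \ev_{\xi}(x)=0\},\\
\tY&=\{(q,x)\in\p(L)\times\p(V)\ |\ q(x,-)=0\}.
\end{align*}
The maps $p$ and $\pi$ are the projections, and $r(\xi,x)=(\rho(\xi),x)$.

\begin{lemma}\label{lemma_local}
The fixed locus of $\iota$ maps isomorphically to $\Sigma$, and $p$ is the blow up of this locus. The scheme $\tY$ is smooth and $r$ is the quotient map by $\iota$.
\end{lemma}
\begin{proof}
Over $Y\setminus\Sigma$ the form $q$ and the map $\ev$ have the same one-dimensional kernel. So there $\tX=X$ and $\tY=Y$, and the assertions are clear.

Now take an analytic neighbourhood of a point of $\Sigma$ in $\p(L)$ and trivialize $\OO(H)$ on it. In a suitable holomorphic frame $e_1,\dots,e_5$ of $V\otimes\OO$ we have
\[
q=I_3\oplus\begin{pmatrix}a&b\\b&c\end{pmatrix}.
\]
Since $L$ is general, $\p(L)$ is transversal to the locus of forms of rank $3$. Hence $a,b,c$ extend to a coordinate system $a,b,c,t_1,t_2$, in which $Y=\{ac=b^2\}$. On $X$ the sections $\ev(e_1)$, $\ev(e_2)$, $\ev(e_3)$ are orthonormal, and we complete them to an orthonormal frame of $\U$ by a section $e$. Then $\ev(e_4)=ue$ and $\ev(e_5)=ve$ for some functions $u$ and $v$. In other words,
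\begin{equation}\label{eq_local_ev}
\ev=I_3\oplus(u\ \ v),\qquad (a,b,c)=(u^2,uv,v^2).
\end{equation}
The map $(u,v,t_1,t_2)$ from the germ of $X$ to $\CC^4$ is a morphism between two smooth double covers of the germ of $Y$, so it is an isomorphism. In these coordinates $\iota$ changes the signs of $u$ and $v$, and its fixed locus is $\{u=v=0\}$.

Let $x_1,\dots,x_5$ be the coordinates of $x$ in our frame. Then $x_1=x_2=x_3=0$ on both $\tX$ and $\tY$. The remaining equation of $\tX$ is $ux_4+vx_5=0$, which defines the blow up of $\{u=v=0\}$. The remaining equations of $\tY$ are $ax_4+bx_5=bx_4+cx_5=0$. In the chart $x_5=1$ we get coordinates $(u,x_4,t_1,t_2)$ on $\tX$ and $(a,x_4,t_1,t_2)$ on $\tY$, and $r$ is given by $a=u^2$. The chart $x_4=1$ is similar.
\end{proof}

We will use the following special case of the theorem of Bridgeland, King and Reid.

\begin{theorem}[{\cite[Theorem 1.1]{BKR}}]\label{thm_BKR}
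Let $\iota$ be an involution of a smooth projective variety $M$ whose fixed locus has pure codimension $2$. Let $p\colon\widetilde{M}\to M$ be the blow up of the fixed locus and let $r\colon\widetilde{M}\to\widetilde{M}/\iota$ be the quotient map. Then $Rp_*\circ r^*\colon\D(\widetilde{M}/\iota)\to\Deq(M)$ is an equivalence.
\end{theorem}

Here $\widetilde{M}/\iota$ is the equivariant Hilbert scheme of~\cite{BKR} and $\widetilde{M}$ is its universal family. The hypotheses of~\cite{BKR} hold because $\iota$ has determinant $1$ at its fixed points and the fibre square of $\widetilde{M}/\iota$ over $M/\iota$ has dimension $\dim M$. In our situation we get an equivalence
\[
\Psi=Rp_*\circ r^*\colon\D(\tY)\to\Deq(X).
\]
By the projection formula it commutes with the twist by $H$.

\begin{proposition}\label{prop_McKay}
For $0\leqslant a\leqslant4$ we have $\Psi\big(\pi^*\Omega^a_{\p(V)}(a)\big)\cong\Lambda^a\E$.
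\end{proposition}
\begin{proof}
Let $\Q$ be the pullback to $\tX$ of the quotient bundle $(V\otimes\OO_{\p(V)})/\OO_{\p(V)}(-1)$, so that $r^*\pi^*\Omega^a_{\p(V)}(a)=\Lambda^a\Q^{\vee}$. By the definition of $\tX$, the map $\ev$ induces an equivariant morphism $\Q\to p^*\U$. Dualizing it and taking exterior powers we get equivariant morphisms
\[
\beta_a\colon p^*\Lambda^a\E\to\Lambda^a\Q^{\vee}.
\]
They are isomorphisms outside the exceptional divisor $R$ of $p$. By~\eqref{eq_local_ev}, over a neighbourhood in $X$ of a fixed point the morphism $\Q\to p^*\U$ is the inclusion $\OO^{\oplus3}\oplus\OO(-R)\subset\OO^{\oplus4}$. So $\beta_a$ is injective, and over this neighbourhood its cokernel is a direct sum of copies of $\OO_R(R)$. Since $Rp_*\OO_R(R)=0$ and $Rp_*\OO_{\tX}=\OO_X$, the morphism $Rp_*(\beta_a)$ is the required isomorphism.
\end{proof}

\section{The surface $\tS$}\label{sect_surface}

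In this section we study the projection $\pi\colon\tY\to\p(V)$ and the surface which it blows up. We denote by $h$ the pullback to $\tY$ of the hyperplane class of $\p(V)$, and by $h_1,h_2\in\Pic(\tS)$ the two hyperplane classes on $\tS\subset\p(V)\times\p(V)$.

\begin{lemma}\label{lemma_blowup}
The first projection maps $\tS$ isomorphically onto a smooth surface $T\subset\p(V)$, whose ideal has a resolution
\begin{equation}\label{eq_resolution}
0\to V\otimes\OO_{\p(V)}(-1)\to L^{\vee}\otimes\OO_{\p(V)}\to\I_T(5)\to0 .
\end{equation}
The morphism $\pi$ is the blow up of $T$. If $E$ is its exceptional divisor, then $H=5h-E=-K_{\tY}$.
\end{lemma}
\begin{proof}
Consider the morphism
\[
\varphi\colon L\otimes\OO_{\p(V)}\to V^{\vee}\otimes\OO_{\p(V)}(1),\qquad \varphi_x(q)=q(x,-).
\]
The sections given by the elements of $S^2V^{\vee}$ generate the bundle $V^{\vee}\otimes\OO_{\p(V)}(1)$, and $\varphi$ is defined by six general sections of this kind. We apply the Bertini theorem for degeneracy loci. The locus where $\varphi$ has rank at most $3$ has expected codimension $6$, so it is empty. The locus $T$ where $\varphi$ has rank $4$ is smooth of codimension $2$.

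The Hilbert--Burch complex of $\varphi^{\vee}$ is~\eqref{eq_resolution}. By definition $\tY$ is the scheme of rank one quotients of $\Coker(\varphi^{\vee})=\I_T(5)$, with tautological class $H$. As $T$ is smooth, this is the blow up of $T$, and $H=5h-E$. In the same way $\tS$ is the scheme of rank one quotients of $\Coker(\varphi)$. This sheaf is a line bundle on $T$, so $\tS\cong T$.
\end{proof}

From now on we identify $T$ with $\tS$.

\begin{lemma}\label{lemma_surface}
The surface $\tS$ is connected and simply connected, and
\[
K_{\tS}=h_1+h_2,\qquad h_1^2=h_2^2=15,\qquad h_1\cdot h_2=20 .
\]
We have $H^0(\tS,\OO(h_i))=V^{\vee}$, and the bilinear forms on $V$ vanishing on $\tS$ are exactly the elements of $L$. The surface $S$ has $K_S^2=35$, $p_g(S)=9$ and $\pi_1(S)=\ZZ/2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma_blowup} the surface $\tS$ is a smooth complete intersection of six divisors of bidegree $(1,1)$. This gives the first sentence. The resolution~\eqref{eq_resolution} shows that $H^0(\I_T(1))=H^1(\I_T(1))=0$. Hence $H^0(\tS,\OO(h_1))=V^{\vee}$, and by symmetry the same holds for $h_2$.

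The Koszul resolution of $\I_{\tS}(1,1)$ has terms $\Lambda^iL\otimes\OO(1-i,1-i)$ for $1\leqslant i\leqslant6$. The terms with $2\leqslant i\leqslant5$ are acyclic, and the last one has cohomology only in degree $8$. Therefore $H^0(\I_{\tS}(1,1))=L$.

Finally, $K_{\tS}^2=70$, and the total Chern class $(1+h_1)^5(1+h_2)^5(1+h_1+h_2)^{-6}$ gives $c_2(\tS)=170$. By Noether's formula the holomorphic Euler characteristic of $\tS$ is $20$. The invariants of $S$ follow, since $\nu$ is \'etale of degree $2$.
\end{proof}

The next lemma will allow us to recognize the involution $\tau$.

\begin{lemma}\label{lemma_involutions}
Let $f$ be an automorphism of $\tS$ such that $f^2=\id$ and $f^*h_1\in\ZZ h_1+\ZZ h_2$. Then $f=\id$ or $f=\tau$.
\end{lemma}
\begin{proof}
We begin with two properties of a general space $L$.

First, an operator $\psi$ on $V$ which is self-adjoint with respect to all forms in $L$ is scalar. This is an open condition on $L$, so one example is enough. Let $L$ contain the identity matrix, a diagonal matrix with distinct diagonal entries, and a matrix without zero entries. Then $\psi$ is symmetric and commutes with the last two matrices, so it is scalar.

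Second, no non-scalar involution of $V$ preserves $L$. The eigenspaces of such an involution have dimensions $(1,4)$ or $(2,3)$, and these involutions form families of dimensions $8$ and $12$. The eigenspaces in $S^2V^{\vee}$ have dimensions $(11,4)$ and $(9,6)$ respectively. So the invariant subspaces of a given involution depend on at most $30+4$, respectively $20+9$, parameters. In both cases the total is less than $54=\dim\mathrm{Gr}(6,S^2V^{\vee})$.

Now write $f^*h_1=ah_1+bh_2$. Since $f$ preserves $K_{\tS}$ and the intersection form, Lemma~\ref{lemma_surface} gives $a+b=1$ and $15+10ab=15$. Thus $f^*h_1$ equals $h_1$ or $h_2$. Hence one of the automorphisms $f$ and $f\circ\tau$ preserves both $h_1$ and $h_2=K_{\tS}-h_1$; call it $g$.

By Lemma~\ref{lemma_surface} the automorphism $g$ is the restriction of $\phi_1\times\phi_2$ for some $\phi_1,\phi_2\in\GL(V)$, and for every $q\in L$ the form $q(\phi_1x,\phi_2y)$ lies in $L$. In particular this form is symmetric, which means that $\phi_2\phi_1^{-1}$ is self-adjoint with respect to $q$. By the first property we may assume that $\phi_1=\phi_2=\phi$. Then $g$ commutes with $\tau$, so $g^2=f^2=\id$. The surface $T$ is irreducible and spans $\p(V)$, hence $\phi^2$ is scalar, and we may assume that $\phi^2=1$. Since $\phi$ preserves $L$, it is scalar by the second property. So $g=\id$.
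\end{proof}

\section{Exceptional collections}\label{sect_collection}

In this section we construct an exceptional collection in $\Deq(X)$ whose terms are permuted by the sign character. We write $\Hom^{\bullet}_{\iota}$ for graded morphisms in $\Deq(X)$, so that for equivariant objects
\begin{equation}\label{eq_hom}
\Hom^{\bullet}_X(F,G)=\Hom^{\bullet}_{\iota}(F,G)\oplus\Hom^{\bullet}_{\iota}(F^{\chi},G),\qquad \Hom^{\bullet}_{\iota}(F^{\chi},G)=\Hom^{\bullet}_{\iota}(F,G^{\chi}).
\end{equation}
In our exceptional collections and semiorthogonal decompositions there are no morphisms from right to left.

Let $j\colon E\to\tY$ be the embedding and let $\pi_E\colon E\to\tS$ be the projection. Orlov's blow up formula~\cite{Or} says that the functors $L\pi^*$ and $j_*\pi_E^*$ are fully faithful and
\[
\D(\tY)=\big\langle L\pi^*\D(\p(V)),\ j_*\pi_E^*\D(\tS)\big\rangle .
\]
By~\cite{Bei} the bundles $\Omega^4(4),\dots,\Omega^1(1),\OO$ form a full strong exceptional collection on $\p(V)$. Put $\Theta_0=\Psi\circ j_*\pi_E^*$. Then Proposition~\ref{prop_McKay} gives
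\begin{equation}\label{eq_start}
\Deq(X)=\big\langle\Lambda^4\E,\ \Lambda^3\E,\ \Lambda^2\E,\ \E,\ \OO_X,\ \Theta_0(\D(\tS))\big\rangle ,
\end{equation}
where the five bundles form a strong exceptional collection.

Since $K_{\tY}=-H$, the Serre functor of $\Deq(X)$ is $F\mapsto F(-H)[4]$. We use the following standard operation, see~\cite{BK}. Suppose that $\Deq(X)=\langle F_1,\dots,F_5,\B\rangle$ with exceptional objects $F_i$. Then
\[
\Deq(X)=\langle F_2,\dots,F_5,\B,F_1(H)\rangle=\langle F_2,\dots,F_5,F_1(H),\mathbb{R}(\B)\rangle ,
\]
where $\mathbb{R}$ is the right mutation through $F_1(H)$. The functor $\mathbb{R}$ is fully faithful on $\B$, and it changes the class of any object in the Grothendieck group by a multiple of $[F_1(H)]$. We call this operation a \emph{rotation}.

\begin{lemma}\label{lemma_vanishing}
For $a=0,1,2$ we have $\Hom^{\bullet}_{\iota}\big(\Lambda^a\E,\OO_X(-H)^{\chi}\big)=0$.
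\end{lemma}
\begin{proof}
By Serre duality we have to show that $\Hom^{\bullet}_{\iota}(\OO_X,(\Lambda^a\E)^{\chi})=0$. For $a=0$ this is the anti-invariant part of $H^{\bullet}(X,\OO_X)=\CC$, which is zero. For the other two values we use Lemma~\ref{lemma_star} and Proposition~\ref{prop_McKay}. If $a=2$, we get $H^{\bullet}(\p(V),\Omega^2(2))=0$. If $a=1$, we get
\[
H^{\bullet}\big(\tY,\pi^*\Omega^3(3)\otimes\OO(H)\big)=H^{\bullet}\big(\p(V),\Omega^3(3)\otimes\I_T(5)\big).
\]
This vanishes by~\eqref{eq_resolution}, because $\Omega^3(3)$ and $\Omega^3(2)$ are acyclic.
\end{proof}

\begin{notation}
Let $\Gamma\subset K_0(\Deq(X))$ be the subgroup generated by the classes of the bundles $(\Lambda^a\E)(mH)$ for $0\leqslant a\leqslant4$ and $m\in\ZZ$. By Lemma~\ref{lemma_star} it is preserved by the twist by $\chi$.
\end{notation}

\begin{proposition}\label{prop_mutations}
There is a fully faithful exact functor $\Theta_1\colon\D(\tS)\to\Deq(X)$ such that
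\begin{equation}\label{eq_end}
\Deq(X)=\big\langle\Lambda^2\E,\ \E,\ \OO_X,\ \E^{\chi},\ \OO_X^{\chi},\ \Theta_1(\D(\tS))\big\rangle ,
\end{equation}
the five bundles are exceptional, and $[\Theta_1(P)]-[\Theta_0(P)]\in\Gamma$ for all $P\in\D(\tS)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemma_star} the exceptional collection in~\eqref{eq_start} is
\[
\big(\OO_X(-2H)^{\chi},\ \E(-H)^{\chi},\ \Lambda^2\E,\ \E,\ \OO_X\big).
\]
Two rotations turn it into
\[
\big(\Lambda^2\E,\ \E,\ \OO_X,\ \OO_X(-H)^{\chi},\ \E^{\chi}\big).
\]
By Lemma~\ref{lemma_vanishing} the fourth object is orthogonal to the first three in both directions. So we can reorder the collection, without changing the last component of the decomposition, as
\[
\big(\OO_X(-H)^{\chi},\ \Lambda^2\E,\ \E,\ \OO_X,\ \E^{\chi}\big).
\]
One more rotation gives~\eqref{eq_end}. The functor $\Theta_1$ is the composition of $\Theta_0$ with the mutations through $\OO_X(-H)^{\chi}$, $\E^{\chi}$ and $\OO_X^{\chi}$. The classes of these three objects lie in $\Gamma$.
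\end{proof}

\begin{corollary}\label{cor_collection}
The bundles $\E_+,\E_-,\E,\OO_X$ form a strong exceptional collection in $\D(X)$.
\end{corollary}
\begin{proof}
We combine~\eqref{eq_hom} with the isomorphism $(\Lambda^2\E)^{\chi}\cong\Lambda^2\E$ and with the semiorthogonality in~\eqref{eq_end}. For $G=\Lambda^2\E$, $\E$ or $\OO_X$ we get
\begin{align*}
\Hom^{\bullet}_X(F,G)&=\Hom^{\bullet}_{\iota}(F,G)\quad\text{if $F=\E$ or $F=\OO_X$},\\
\Hom^{\bullet}_X(\Lambda^2\E,G)&=\Hom^{\bullet}_{\iota}(\Lambda^2\E,G)^{\oplus2}.
\end{align*}
By~\eqref{eq_start} the collection $(\Lambda^2\E,\E,\OO_X)$ is strong and exceptional in $\Deq(X)$. So all these spaces are concentrated in degree zero, there are no morphisms from right to left, and $\E$ and $\OO_X$ are exceptional on $X$. Finally, $\Hom^{\bullet}_X(\E_+\oplus\E_-,\E_+\oplus\E_-)$ is two-dimensional. Hence $\E_+$ and $\E_-$ are exceptional and mutually orthogonal.
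\end{proof}

\section{Action of the sign character}\label{sect_sign}

The twist by $\chi$ permutes the five exceptional objects in~\eqref{eq_end}. Hence it preserves the subcategory
\[
\B=\Theta_1(\D(\tS)).
\]
It induces an exact autoequivalence $\sigma$ of $\D(\tS)$ such that $\Theta_1(\sigma(P))\cong\Theta_1(P)^{\chi}$ and $\sigma^2\cong\id$. In this section we compute $\sigma$. Since $K_{\tS}$ is ample, we can use the following theorem.

\begin{theorem}[{\cite[Theorem 3.1]{BO}}]\label{thm_BO}
Let $M$ be a smooth connected projective variety with ample canonical class. Then every exact autoequivalence of $\D(M)$ is isomorphic to a functor $P\mapsto f^*P\otimes\mathcal{L}[k]$, where $f$ is an automorphism of $M$, $\mathcal{L}$ is a line bundle and $k\in\ZZ$.
\end{theorem}

As $\sigma^2\cong\id$, we obtain
\begin{equation}\label{eq_sigma}
\sigma(P)\cong f^*P\otimes\mathcal{L},\qquad f^2=\id,\qquad\mathcal{L}\otimes f^*\mathcal{L}\cong\OO_{\tS}.
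\end{equation}
We will determine $f$ and $\mathcal{L}$ from the action of $\sigma$ on the Grothendieck group.

\begin{lemma}\label{lemma_classes}
For every $m\in\ZZ$ we have $[\Theta_1(\OO_{\tS}(mh_1))]\in\Gamma$. Conversely, if $[\Theta_1(P)]\in\Gamma$ for some $P\in\D(\tS)$, then $\det P\in\ZZ h_1+\ZZ h_2\subset\Pic(\tS)$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop_mutations} we may replace $\Theta_1$ by $\Theta_0$. The group $K_0(\p(V))$ is generated by the bundles $\Omega^a(a)$, and also by line bundles. Since $H=5h-E$, Proposition~\ref{prop_McKay} shows that $\Psi^{-1}(\Gamma)$ is the subgroup $\Gamma'\subset K_0(\tY)$ generated by the line bundles $\OO(kh+lE)$ with $k,l\in\ZZ$. The first assertion now follows from
\[
[j_*\pi_E^*\OO_{\tS}(mh_1)]=[\OO(mh)]-[\OO(mh-E)].
\]

For the second one consider the homomorphism
\[
\gamma\colon K_0(\tY)\to K_0(\tS),\qquad\gamma([F])=\big[R\pi_{E*}\big(Lj^*F\otimes\OO_E(E)\big)\big].
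\]
For $G\in\D(E)$ we have $[Lj^*j_*G]=[G]-[G\otimes\OO_E(-E)]$. As $R\pi_{E*}\OO_E(E)=0$, this gives $\gamma([j_*\pi_E^*P])=-[P]$. So our assumption implies that $[P]\in\gamma(\Gamma')$.

Let $N$ be the normal bundle of $T$ in $\p(V)$. For every $l$ the object $R\pi_{E*}\OO_E(lE)$ is either zero, or a symmetric power of $N^{\vee}$, or a shift of a symmetric power of $N$ tensored with $\det N$. Hence the determinants of all elements of $\gamma(\Gamma')$ are integer combinations of $h_1$ and $c_1(N)=K_{\tS}+5h_1=6h_1+h_2$.
\end{proof}

\begin{lemma}\label{lemma_nontrivial}
The functor $\sigma$ is not isomorphic to the identity.
\end{lemma}
\begin{proof}
Let $K^-\subset K_0(\Deq(X))$ be the subgroup of classes of the form $[F]-[F^{\chi}]$. If $\sigma\cong\id$, then by~\eqref{eq_end} this subgroup is generated by two elements, namely $[\E]-[\E^{\chi}]$ and $[\OO_X]-[\OO_X^{\chi}]$.

On the other hand, identify the fixed locus of $\iota$ with $\Sigma$. The derived restriction of an equivariant object to $\Sigma$ is the sum of its invariant and anti-invariant parts. The difference of the classes of these parts defines a homomorphism $K_0(\Deq(X))\to K_0(\Sigma)$. It sends $[\OO_X(mH)]-[\OO_X(mH)^{\chi}]$ to $2[\OO_{\Sigma}(mH)]$. Since $\Sigma$ is a surface and $H$ is ample, the Hilbert polynomials of the sheaves $\OO_{\Sigma}(mH)$ with $m=0,1,2$ are linearly independent. So $K^-$ has rank at least $3$, which is a contradiction.
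\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_equivariant}]
The group $\Gamma$ is preserved by $\chi$. Thus by Lemma~\ref{lemma_classes} the line bundles
\[
\sigma(\OO_{\tS})=\mathcal{L}\qquad\text{and}\qquad\sigma(\OO_{\tS}(h_1))=\mathcal{L}(f^*h_1)
\]
lie in $\ZZ h_1+\ZZ h_2$. Hence so does $f^*h_1$, and Lemma~\ref{lemma_involutions} shows that $f=\id$ or $f=\tau$. Note that $h_1$ and $h_2$ are linearly independent by Lemma~\ref{lemma_surface}. If $f=\id$, then $\mathcal{L}^{\otimes2}$ is trivial by~\eqref{eq_sigma}, so $\mathcal{L}$ is trivial and $\sigma\cong\id$. This is excluded by Lemma~\ref{lemma_nontrivial}.

Therefore $f=\tau$, and~\eqref{eq_sigma} gives $\mathcal{L}\cong\OO_{\tS}(mh_1-mh_2)$ for some $m\in\ZZ$. Define
\[
\Theta(P)=\Theta_1\big(P(mh_1)\big).
\]
This functor has the same image $\B$ as $\Theta_1$, so the required decomposition is~\eqref{eq_end}. Moreover, we have isomorphisms of exact functors
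\[
\Theta(P)^{\chi}\cong\Theta_1\big((\tau^*P)(mh_2)\otimes\mathcal{L}\big)\cong\Theta_1\big((\tau^*P)(mh_1)\big)=\Theta(\tau^*P).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{Result}}\label{sect_proof}

It remains to pass from the equivariant category back to $\D(X)$. We need three general facts.

\begin{enumerate}
\item For an involution $\iota$ of a smooth complex projective variety $M$, the category $\Deq(M)$ is equivalent to the category of pairs $(A,\alpha)$, where $A\in\D(M)$ and $\alpha\colon A\to\iota^*A$ satisfies $\iota^*(\alpha)\circ\alpha=\id$; see~\cite{El}. In these terms $(A,\alpha)^{\chi}=(A,-\alpha)$.
\item An automorphism of the identity functor of $\D(\tS)$ which commutes with shifts is a scalar. Indeed, it acts on all the line bundles $\OO(mK_{\tS})$ by the same scalar, because $K_{\tS}$ is very ample. These line bundles form an ample sequence, and an isomorphism of functors extends uniquely from an ample sequence by~\cite[Proposition 4.23]{Huy}.
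\item A direct summand of a distinguished triangle is distinguished, see~\cite[Proposition 1.2.3]{Nee}. Hence a direct summand of an exact functor, compatible with shifts, is exact.
\end{enumerate}

By Corollary~\ref{cor_collection} we have a semiorthogonal decomposition
\[
\D(X)=\langle\E_+,\E_-,\E,\OO_X,\A\rangle ,
\]
where $\A$ consists of the objects $A$ with $\Hom^{\bullet}_X(A,\Lambda^2\E\oplus\E\oplus\OO_X)=0$. The subcategory $\A$ is preserved by $\iota^*$ and is closed under direct summands. By~\eqref{eq_hom} and~\eqref{eq_end}, a pair $(A,\alpha)$ belongs to $\B$ if and only if $A\in\A$.

Denote by $\B^{\chi}$ the category of pairs $(B,u)$, where $B\in\B$ and $u\colon B\to B^{\chi}$ satisfies $u^{\chi}\circ u=\id$. The next lemma is the simplest case of Elagin's duality~\cite{El}. We include the proof because we need the explicit form of the equivalence.

\begin{lemma}\label{lemma_duality}
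For $(B,u)\in\B^{\chi}$ the morphism $u$ is an involution of the object of $\D(X)$ underlying $B$. Taking its invariant summand defines an equivalence $\B^{\chi}\to\A$.
\end{lemma}
\begin{proof}
Write $B=(A,\alpha)$. Then $u$ is an endomorphism of $A$ with $u^2=\id$ and $\iota^*(u)\circ\alpha=-\alpha\circ u$. Idempotents split in $\D(X)$, so $A=A_+\oplus A_-$, where $u$ acts on $A_{\pm}$ by $\pm1$. The morphism $\alpha$ consists of isomorphisms $A_{\pm}\to\iota^*A_{\mp}$, each of which determines the other. So $(B,u)$ is naturally isomorphic to $A_+\oplus\iota^*A_+$, with the linearization exchanging the summands and with $u=\id\oplus(-\id)$. This formula defines the inverse functor.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Result}]
In view of Corollary~\ref{cor_collection} we only have to construct an exact equivalence $\D(S)\to\A$. Proposition~\ref{prop_equivariant} gives an isomorphism of exact functors
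\[
\theta_P\colon\Theta(\tau^*P)\to\Theta(P)^{\chi}.
\]
The composition $c_P=\theta_P^{\chi}\circ\theta_{\tau^*P}$ is an automorphism of the fully faithful functor $\Theta$, and it commutes with shifts. By fact~(2) it is a scalar. After rescaling $\theta$ we may assume that $c=\id$.

The involution $\tau$ acts freely. So by fact~(1) the functor $\nu^*$ identifies $\D(S)$ with the category of pairs $(P,\lambda)$, where $P\in\D(\tS)$ and $\lambda\colon P\to\tau^*P$ satisfies $\tau^*(\lambda)\circ\lambda=\id$. For a fixed $P$ the formula
\[
u=\theta_P\circ\Theta(\lambda)
\]
gives a bijection between morphisms $\lambda\colon P\to\tau^*P$ and morphisms $u\colon\Theta(P)\to\Theta(P)^{\chi}$. The naturality of $\theta$ implies that
\[
u^{\chi}\circ u=c_P\circ\Theta\big(\tau^*(\lambda)\circ\lambda\big)=\Theta\big(\tau^*(\lambda)\circ\lambda\big).
\]
Since $\Theta\colon\D(\tS)\to\B$ is an equivalence, it follows that $(P,\lambda)\mapsto(\Theta(P),u)$ is an equivalence $\D(S)\to\B^{\chi}$. Composing it with the equivalence of Lemma~\ref{lemma_duality} we obtain an equivalence of additive categories
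\[
\Phi\colon\D(S)\to\A .
\]

Finally, consider the exact functor $\D(S)\to\D(X)$ obtained by applying $\Theta\circ\nu^*$ and forgetting the linearization. The morphisms $u$ define an involution of this functor which commutes with shifts, and $\Phi$ is its invariant summand. So $\Phi$ is exact by fact~(3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_representable}]
Each exceptional object generates a copy of the derived category of a point, and $S$ is a smooth projective surface. So Theorem~\ref{Result} shows that $X$ satisfies Definition~\ref{def_representable}. By Theorem~\ref{thm_OR} it is a Fano fourfold of Picard rank one which is not stably rational.
\end{proof}

\section{Discussion}\label{sect_discussion}

\subsection*{Special linear systems}
As in~\cite{OR}, we assumed that $L$ is general. Apart from the transversality of $\p(L)$ to the rank strata, we used this in two places: to see that $\pi$ is the blow up of a smooth surface, and to exclude extra involutions in Lemma~\ref{lemma_involutions}. We expect Theorem~\ref{Result} to hold whenever $\p(L)$ is transversal to all rank strata, but we have not proved this.

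\subsection*{The Brauer class}
Theorem~\ref{Result} identifies the odd topological $K$-theory of $X$ with that of $S$, which is $H^3(S,\ZZ)\cong\ZZ/2$. So the torsion of $X$ is reflected in the fundamental group of $S$. The non-zero element of $H^3(X,\ZZ)$ comes from a Brauer class, and it would be interesting to describe the corresponding twisted derived category of $X$ in terms of $S$ as well.

\subsection*{Torelli problem}
Since $K_S$ is ample, the category $\A$ determines the surface $S$ by the reconstruction theorem of~\cite{BO}. Thus the categorical Torelli problem for $X$ is reduced to a question about surfaces: does $S$ determine the space $L$ up to the action of $\GL(V)$?

\subsection*{Higher dimensions}
For every $n\geqslant5$, Ottem and Rennemo construct a Fano manifold of dimension $2n-6$ from forms of rank $4$ in $n$ variables. The fixed locus of its involution has codimension $n-3$. For $n\geqslant6$ Theorem~\ref{thm_BKR} no longer applies, so these manifolds require a different argument.

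\begin{thebibliography}{BKR}

\bibitem[AM]{AM}
M.~Artin, D.~Mumford, \emph{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. (3) \textbf{25} (1972), 75--95.

\bibitem[Bei]{Bei}
A.~Beilinson, \emph{Coherent sheaves on $\p^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem[BB]{BB}
M.~Bernardara, M.~Bolognesi, \emph{Categorical representability and intermediate Jacobians of Fano threefolds}, in: Derived categories in algebraic geometry, Eur. Math. Soc., 2012, 1--25.

\bibitem[BK]{BK}
A.~Bondal, M.~Kapranov, \emph{Representable functors, Serre functors, and mutations}, Math. USSR-Izv. \textbf{35} (1990), 519--541.

\bibitem[BO]{BO}
A.~Bondal, D.~Orlov, \emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. \textbf{125} (2001), 327--344.

\bibitem[BKR]{BKR}
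T.~Bridgeland, A.~King, M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001), 535--554.

\bibitem[El]{El}
A.~Elagin, \emph{On equivariant triangulated categories}, arXiv:1403.7027.

\bibitem[HT]{HT}
S.~Hosono, H.~Takagi, \emph{Double quintic symmetroids, Reye congruences, and their derived equivalence}, J. Differential Geom. \textbf{104} (2016), 443--497.

\bibitem[Huy]{Huy}
D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem[IK]{IK}
C.~Ingalls, A.~Kuznetsov, \emph{On nodal Enriques surfaces and quartic double solids}, Math. Ann. \textbf{361} (2015), 107--133.

\bibitem[Kuz]{Kuz}
A.~Kuznetsov, \emph{Derived categories of cubic fourfolds}, in: Cohomological and geometric approaches to rationality problems, Progr. Math. \textbf{282}, Birkh\"auser, 2010, 219--243.

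\bibitem[KP]{KP}
A.~Kuznetsov, A.~Perry, \emph{Derived categories of cyclic covers and their branch divisors}, Selecta Math. \textbf{23} (2017), 389--423.

\bibitem[Nee]{Nee}
A.~Neeman, \emph{Triangulated categories}, Ann. of Math. Studies \textbf{148}, Princeton University Press, 2001.

\bibitem[Or]{Or}
D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Russian Acad. Sci. Izv. Math. \textbf{41} (1993), 133--141.

\bibitem[OR]{OR}
J.\,C.~Ottem, J.\,V.~Rennemo, \emph{Fano varieties with torsion in the third cohomology group}, with an appendix by J.~Koll\'ar, arXiv:2309.10793.

\bibitem[Ren]{Ren}
J.\,V.~Rennemo, \emph{The homological projective dual of $\mathrm{Sym}^2\,\p(V)$}, Compositio Math. \textbf{156} (2020), 476--525.

\bibitem[SI]{SI}
\emph{Stably irrational varieties with full exceptional collections}, preprint, arXiv:2612.20802.

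\end{thebibliography}

\end{document}
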